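\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Op}{\operatorname{Op}}
\begin{document}

\title{Norm Convergence of Path Integrals Characterizes the Born--Jordan Quantization Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Born--Jordan rule has been derived from an assumed form of the short-time propagator, due to Kerner and Sutcliffe. We obtain it without this assumption: it is the only quantization in Cohen's class whose time-sliced path integral converges in operator norm. For Hamiltonians $T(p)+W(x,p)$ with $T''$ and $\nabla W$ bounded together with all their derivatives, we also give a necessary and sufficient condition for the Kerner--Sutcliffe propagator to be accurate to order $o(t)$ in norm. The error is $O(t^2)$ for a class of Hamiltonians on which the Weyl and Born--Jordan rules differ.
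\end{abstract}

\section{Motivation and Background}

\subsection{Ordering rules and time slicing}

The two oldest ways of ordering a product of positions and momenta are the rule of Born and Jordan \cite{bj},
\begin{equation}
x^{m}p^{\ell}\longrightarrow\frac{1}{m+1}\sum_{k=0}^{m}\widehat{x}^{k}\widehat{p}^{\ell}\widehat{x}^{m-k},\label{bj}
\end{equation}
and the rule of Weyl, in which the weights $1/(m+1)$ become $2^{-m}\binom mk$. Both belong to a larger family. We take $\hbar=1$. Given a Borel probability measure $\mu$ on $[0,1]$, put
\[
H_\mu(x,x',p)=\int_0^1H(\tau x+(1-\tau)x',p)\,d\mu(\tau).
\]
The corresponding quantization of $H$ has kernel $(2\pi)^{-n}\int e^{ip(x-x')}H_\mu\,dp$, and the corresponding short-time propagator $U_\mu(t)$ has kernel
\begin{equation}
(2\pi)^{-n}\int e^{i(p(x-x')-tH_\mu(x,x',p))}\,dp .\label{prop}
\end{equation}
The point mass $\delta_{1/2}$ gives Weyl's rule and $\frac12(\delta_0+\delta_1)$ gives the symmetric rule. Lebesgue measure gives the Born--Jordan rule. In that case we write $\overline H$ for $H_\mu$, $\widehat H$ for the quantized Hamiltonian, and $\overline U(t)$ for the propagator (\ref{prop}), which is that of Kerner and Sutcliffe.

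If $\pi$ is a partition of $[0,t]$ into steps $h_1,\dots,h_N$, with mesh $|\pi|=\max h_j$, the time-sliced path integral is
\[
U_\mu(\pi)=U_\mu(h_N)\cdots U_\mu(h_1).
\]
We use the same notation for products of other short-time propagators.

\subsection{The debate on the Kerner--Sutcliffe propagator}

Following Garrod \cite{garrod}, Kerner and Sutcliffe \cite{ks} argued that the path integral leads to (\ref{bj}). Cohen \cite{cohen70} replied that other averages of $H$ serve equally well and lead to other orderings. Makri and Miller \cite{mm} later found that, for $H=\frac12p^2+V(x)$, the uniform average $\overline V$ is the one that appears in the short-time expansion of the action. The case for the Born--Jordan rule was taken up again by Kauffmann \cite{kau} and de Gosson \cite{dg}.

The main result of \cite{dg} is conditional: if the exact propagator of a general Hamiltonian agrees with $\overline U(t)$ up to $O(t^2)$, then its generator is $\widehat H$. Two difficulties remain. The hypothesis is extrapolated from the case $\frac12p^2+V(x)$ and is not proved. Moreover, when errors are measured on a fixed smooth wavefunction, the same argument applies to every $U_\mu$, so Cohen's objection stands. Gough \cite{gough} recently re-examined the expansion of the classical action at fixed endpoints. He concluded that it applies only to Hamiltonians at most quadratic in $p$ with constant mass, for which the Weyl and Born--Jordan rules agree.

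We will measure errors in the operator norm of $L^2(\R^n)$, that is, uniformly over all states. Norm convergence of time slicing goes back to Fujiwara \cite{fuji}, who used the exact action. Nicola and Trapasso \cite{nt} proved it for $\overline U$, with one-step error $O(t^2)$, when $H=\frac12p^2+V$ and $V$ is a bounded potential of low regularity. Trapasso \cite{trap} proved it for a different scheme, which covers bounded pseudodifferential perturbations of quadratic Hamiltonians in the Weyl quantization. These results show that particular schemes converge. We know of no earlier converse showing that convergence forces an ordering.

\subsection{What will be proved}

\begin{itemize}
\item In Section \ref{sec2} we compute the error of $\overline U(t)$ for a class of Hamiltonians $T(p)+W(x,p)$. The error is $o(t)$ in norm if and only if $\nabla_x\cdot\nabla_pW$ satisfies an explicit condition along the free flow (Theorem \ref{crit}). The hypothesis of \cite{dg}, read in operator norm, is true for many Hamiltonians whose Weyl and Born--Jordan quantizations differ, and false for some others.

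\item In Section \ref{sec3} we show that no other rule will do. For a single Hamiltonian such as $\frac12p^2+\cos x\tanh p$, or $\frac12p^2+V(x)$ with $V$ smooth, periodic and nonconstant, $U_\mu(t/N)^N$ converges in norm if and only if $\mu$ is Lebesgue measure (Theorem \ref{main}). When all partitions are allowed, the Born--Jordan rule is singled out in the whole of Cohen's class (Corollary \ref{cohen}).
\end{itemize}

\begin{notation}
We write $px$ or $p\cdot x$ for the scalar product, $\mathcal S$ for the Schwartz space, and $\B$ for the Fr\'echet space of smooth functions that are bounded together with all their derivatives. The operator norm is $\|\cdot\|$ and the supremum norm is $\|\cdot\|_\infty$. For functions depending on $0<t\le1$, $b_t=O(t^k)$ means that $t^{-k}b_t$ is bounded in $\B$. For operators, $O(t^k)$ refers to the operator norm. Lattices have full rank.
\end{notation}

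\section{Short-Time Propagators in Operator Norm}\label{sec2}

We call $H=T(p)+W(x,p)$ \emph{admissible} if $T$ and $W$ are real and smooth, and the second derivatives of $T$ and the first derivatives of $W$ belong to $\B$. We put $\widehat T=T(\widehat p)$ and
\[
G=\sum_{j=1}^n\frac{\partial^2W}{\partial x_j\partial p_j},\qquad
\Phi_s(x,p)=(x-s\nabla T(p),p),\qquad
A_tb=\int_0^1b\circ\Phi_{\tau t}\,d\tau .
\]
Thus $A_t$ is a time average along the free flow. The maps $b\mapsto b\circ\Phi_s$, $|s|\le1$, are uniformly bounded on $\B$.

\subsection{Symbols}

We recall some standard facts \cite[Chapters 1 and 2]{kumano}. Suppose that $|\partial^\alpha F(z,\xi)|\le C_\alpha(1+|z|+|\xi|)^m$ for a fixed $m$ and all $\alpha$. Then the oscillatory integral
\[
\I[F]=(2\pi)^{-n}\iint e^{-iz\xi}F(z,\xi)\,dz\,d\xi
\]
is defined and is bounded in terms of finitely many $C_\alpha$. It is continuous under pointwise convergence with fixed $m$ and $C_\alpha$, and it may be differentiated with respect to parameters when the derivatives obey such bounds. It equals $F(0,0)$ if $F$ is independent of $z$ or of $\xi$, and
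\begin{equation}
\I[z_jF]=-i\I[\partial_{\xi_j}F],\qquad \I[\xi_jF]=-i\I[\partial_{z_j}F].\label{parts}
\end{equation}

Let $\Op(b)$ be the operator with kernel $(2\pi)^{-n}\int e^{ip(x-x')}b(x,p)\,dp$. We have $\Op(a)\Op(b)=\Op(a\#b)$, where $a\#b=\I[a(x,p+\xi)b(x+z,p)]$. By the Calder\'on--Vaillancourt theorem \cite{cv}, $\|\Op(b)\|\le C\max_{|\alpha|\le M}\|\partial^\alpha b\|_\infty$, with $C$ and $M$ depending only on $n$. Translating $b$ in phase space does not change $\|\Op(b)\|$.

\begin{lemma}\label{norms}
Let $(b_t)$ be bounded in $\B(\R^{2n})$ and let $t\to0$.

(a) If $b_t\to b$ pointwise, then $\Op(b_t)\to\Op(b)$ strongly.

(b) $\|\Op(b_t)\|\to0$ if and only if $\|b_t\|_\infty\to0$.
\end{lemma}

\begin{proof}
(a) For $f\in\mathcal S$ the functions $\Op(b_t)f$ are bounded in $\mathcal S$ and converge pointwise, hence in $L^2$. The operators are uniformly bounded, so the claim follows.

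(b) If $\|b_t\|_\infty\to0$, interpolation between derivatives gives $b_t\to0$ in $\B$, so $\|\Op(b_t)\|\to0$. Conversely, suppose that $|b_{t_j}(\zeta_j)|\ge\varepsilon>0$ with $t_j\to0$. By the Arzel\`a--Ascoli theorem, a subsequence of $b_{t_j}(\cdot+\zeta_j)$ converges pointwise to some nonzero $b\in\B$. By (a), $\liminf\|\Op(b_{t_j})\|\ge\|\Op(b)\|>0$ along this subsequence.
\end{proof}

\medskip
For a function $a(x,x',p)$ whose first derivatives lie in $\B$, and for $f\in\mathcal S$, define
\[
J_t[a]f(x)=(2\pi)^{-n}\int\Big(\int e^{i(p(x-x')-tT(p))}a(x,x',p)f(x')\,dx'\Big)dp .
\]
Then $\widehat H=\widehat T+J_0[\overline W]$ and $\overline U(t)=J_t[e^{-it\overline W}]$.

\begin{lemma}\label{reduce}
Let $w(p,\xi)=\int_0^1\nabla T(p+s\xi)\,ds$. For $0\le t\le1$,
\[
J_t[a]=\Op(\sigma_t[a])\,e^{-it\widehat T},\qquad
\sigma_t[a](x,p)=\I\big[a(x,x+z-tw(p,\xi),p+\xi)\big].
\]
The maps $\sigma_t:\B(\R^{3n})\to\B(\R^{2n})$ are uniformly bounded.
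\end{lemma}

\begin{proof}
Suppose first that $a$ has compact support in $(x',p)$. Applying $J_t[a]$ to the plane wave $e^{ipx}$ multiplies it by
\[
e^{-itT(p)}\,\I\big[e^{-it(T(p+\xi)-T(p))}a(x,x+z,p+\xi)\big].
\]
Since $T(p+\xi)-T(p)=\xi\cdot w(p,\xi)$, the substitution $z\mapsto z-tw(p,\xi)$ gives the formula. For general $a$, insert a cutoff $\chi(\varepsilon x',\varepsilon p)$ with $\chi(0,0)=1$ and let $\varepsilon\to0$. The last assertion holds because the first derivatives of $w$ lie in $\B$.
\end{proof}

\medskip
For $0\le r\le1$ put $b^{(r)}(x,p)=\I[b(x+rz,p+\xi)]$. These maps are uniformly bounded on $\B$, and $b^{(0)}=b$. By (\ref{parts}),
\begin{equation}
\partial_rb^{(r)}=-i(\nabla_x\cdot\nabla_pb)^{(r)},\qquad\text{so that}\qquad\partial_rW^{(r)}=-iG^{(r)}.\label{dr}
\end{equation}
Consequently
\[
\widehat H=\Op(T+\widetilde W),\qquad\widetilde W=\int_0^1W^{(r)}dr,\qquad\widetilde W-W\in\B .
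\]

\subsection{The exact propagator}

The next approximation is of eikonal type. A Weyl version, for quadratic Hamiltonians with bounded perturbations, is the basis of \cite{trap}.

\begin{proposition}\label{exact}
If $H$ is admissible, then $\widehat H$ is essentially self-adjoint on $\mathcal S$, and $U(t)=e^{-it\widehat H}$ satisfies
\[
U(t)=\Op(u_t)e^{-it\widehat T}+O(t^2),\qquad u_t=e^{-itA_t\widetilde W}.
\]
\end{proposition}

\begin{proof}
The operator $\widehat H$ is symmetric because $\overline W$ is real and symmetric in $(x,x')$. Let $\mathcal N=1+\widehat x^2+\widehat p^2$. By Taylor's formula, $\widetilde W=\widetilde W(0,0)+x\cdot b_1+b_2\cdot p$ with $b_1,b_2\in\B$. Hence $\|\widehat Hf\|\le C\|\mathcal Nf\|$. The commutators $[\widehat H,\widehat p_j]$ and $[\widehat H,\widehat x_j]+i(\partial_jT)(\widehat p)$ are bounded, so $|\langle f,[\widehat H,\mathcal N]f\rangle|\le C\langle f,\mathcal Nf\rangle$. These two inequalities are the hypotheses of Nelson's commutator theorem \cite[Theorem X.37]{rs}, which gives essential self-adjointness.

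The imaginary part and the first derivatives of $A_t\widetilde W$ are bounded in $\B$. Therefore $u_t=O(1)$ and $\nabla u_t=O(t)$. Expand $T(p+\xi)$ and $\widetilde W(x,p+\xi)$ at $\xi=0$, with remainders of order two and one respectively. By (\ref{parts}) the factors $\xi$ become $x$-derivatives of $u_t$, and so
\[
(T+\widetilde W)\#u_t=Tu_t-i\nabla T\cdot\nabla_xu_t+\widetilde Wu_t+O(t).
\]
On the other hand $tA_t\widetilde W=\int_0^t\widetilde W\circ\Phi_s\,ds$, whence
\[
i(\partial_t+\nabla T\cdot\nabla_x)u_t=\widetilde Wu_t .
\]
For $f\in\mathcal S$, the curve $\psi(t)=\Op(u_t)e^{-it\widehat T}f$ is $C^1$ in $\mathcal S$ and $\psi(0)=f$. The last two displays give $\|(i\partial_t-\widehat H)\psi(t)\|\le Ct\|f\|$. Integrating $\frac d{dt}U(-t)\psi(t)$ yields $\|\psi(t)-U(t)f\|\le\frac12Ct^2\|f\|$.
\end{proof}

\subsection{The error of the Kerner--Sutcliffe propagator}

The leading error depends on $W$, apart from a phase, only through $G$.

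\begin{proposition}\label{error}
Let $H$ be admissible and put $m_t=e^{-itA_tW}$. Then
\begin{equation}
\overline U(t)-U(t)=-t\Op(m_tD_t)e^{-it\widehat T}+O(t^2),\qquad
D_t=\int_0^1r\,(A_t-A_{rt})G^{(r)}\,dr .\label{err}
\end{equation}
Both $m_t$ and $D_t$ are bounded in $\B$, and
\begin{equation}
D_t=\int_0^1r\,\big[(A_t-A_{rt})G\big]^{(r)}dr+O(t).\label{err2}
\end{equation}
\end{proposition}

\begin{proof}
Let $F=\overline W(x,x+z-tw(p,\xi),p+\xi)$. Its value at $z=\xi=0$ is $A_tW$, and its first derivatives in all variables are bounded in $\B$. Hence
\[
e^{-itF}=m_t\big(1-it(F-A_tW)+t^2R\big),
\]
where each derivative of $R$ is bounded by a constant times $(1+|z|+|\xi|)^2$. Applying $\I$ gives
\[
\sigma_t[e^{-it\overline W}]=m_t\big(1-it(\sigma_t[\overline W]-A_tW)\big)+O(t^2).
\]
Since $\widetilde W-W\in\B$, we also have $u_t=m_t(1-it(A_t\widetilde W-A_tW))+O(t^2)$. By Lemma \ref{reduce} and Proposition \ref{exact},
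\begin{equation}
\overline U(t)-U(t)=-it\Op\big(m_t(\sigma_t[\overline W]-A_t\widetilde W)\big)e^{-it\widehat T}+O(t^2).\label{mid}
\end{equation}

Now
\[
\sigma_t[\overline W]=\int_0^1\I\big[W(x+\tau z-\tau tw(p,\xi),p+\xi)\big]d\tau .
\]
Replacing $w(p,\xi)$ by $\nabla T(p)$ changes the integrand, and each of its derivatives, by at most a constant times $t(1+|\xi|)$. It follows that
\[
\sigma_t[\overline W]-A_t\widetilde W=\int_0^1(W^{(\tau)}-\widetilde W)\circ\Phi_{\tau t}\,d\tau+O(t).
\]
By (\ref{dr}),
\[
W^{(\tau)}-\widetilde W=-i\int_0^1\big(r-\mathbf 1_{\{\tau<r\}}\big)G^{(r)}dr .
\]
Moreover $\int_0^1(r-\mathbf 1_{\{\tau<r\}})\,b\circ\Phi_{\tau t}\,d\tau=r(A_t-A_{rt})b$. Thus $\sigma_t[\overline W]-A_t\widetilde W=-iD_t+O(t)$, and (\ref{mid}) becomes (\ref{err}).

Finally, the integrands that define $(G\circ\Phi_s)^{(r)}$ and $G^{(r)}\circ\Phi_s$ differ only in that one contains $\nabla T(p+\xi)$ where the other contains $\nabla T(p)$. As above, the two functions differ by $O(s)$, uniformly in $r$. This proves (\ref{err2}).
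\end{proof}

\medskip
We can now say exactly when $\overline U(t)$ is accurate.

\begin{theorem}\label{crit}
Let $H$ be admissible.

(a) If $L$ is self-adjoint and $\|\overline U(t)-e^{-itL}\|=o(t)$ as $t\downarrow0$, then $L$ is the Born--Jordan operator $\widehat H$.

(b) We have $\|\overline U(t)-U(t)\|=o(t)$ if and only if
\begin{equation}
\lim_{t\downarrow0}\ \sup_{x,p}\Big|\int_0^1\big[G(x+\tau t\nabla T(p),p)-G(x-\tau t\nabla T(p),p)\big]d\tau\Big|=0 .\label{Z}
\end{equation}
In that case $\|\overline U(\pi)-U(t)\|\to0$ as $|\pi|\to0$, for every $t>0$.

(c) If $\nabla T\cdot\nabla_xG\in\B$, there is a constant $C$ such that
\[
\|\overline U(t)-U(t)\|\le Ct^2\quad(0<t\le1),\qquad
\|\overline U(\pi)-U(t)\|\le e^{Ct|\pi|}-1\quad(t>0,\ |\pi|\le1).
\]
\end{theorem}

\begin{proof}
(a) We have $m_tD_t\to0$ pointwise. By (\ref{err}) and Lemma \ref{norms}(a), $\overline U(t)f=U(t)f+o(t)$ for every $f\in L^2$. For $f\in\mathcal S$ this gives $e^{-itL}f=f-it\widehat Hf+o(t)$. So $L$ extends $\widehat H|_{\mathcal S}$, which is essentially self-adjoint.

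(c) Here
\[
G\circ\Phi_s-G=-\int_0^s(\nabla T\cdot\nabla_xG)\circ\Phi_{s'}\,ds'=O(s).
\]
Hence $D_t=O(t)$ by (\ref{err2}), and the first estimate follows from (\ref{err}). Next, suppose that $\|\overline U(h)-U(h)\|\le\varepsilon h$ for all $h\le|\pi|$. Expanding the product and using the unitarity of $U$, we get
\[
\|\overline U(\pi)-U(t)\|\le\prod_j(1+\varepsilon h_j)-1\le e^{\varepsilon t}-1 .
\]
This gives the second estimate, and also the last assertion of (b).

(b) Since $|m_t|=1$, formula (\ref{err}) and Lemma \ref{norms}(b) show that the error is $o(t)$ if and only if $\|D_t\|_\infty\to0$. Condition (\ref{Z}) reads $\|A_tG-A_{-t}G\|_\infty\to0$. We compare these two conditions by a compactness argument.

Take any sequences $t_j\downarrow0$ and $\zeta_j\in\R^{2n}$, and put
\[
F_j(u,r)=G^{(r)}(\Phi_{ut_j}\zeta_j),\qquad u\in\R,\quad0\le r\le1 .
\]
These functions are uniformly bounded and, by (\ref{dr}), uniformly Lipschitz in $r$. After passing to a subsequence, we may assume that $F_j(\cdot,r)\to F(\cdot,r)$ weak-$*$ in $L^\infty(\R)$ for every $r$. The map $r\mapsto F(\cdot,r)\in L^\infty$ is Lipschitz. For all $u$ and all $\lambda\ne0$,
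\begin{equation}
(A_{\lambda t_j}G^{(r)})(\Phi_{ut_j}\zeta_j)\longrightarrow\int_0^1F(u+\lambda\tau,r)\,d\tau .\label{lim}
\end{equation}
For $\chi\in C_c^\infty(\R)$, let $F_\chi$ be the convolution of $F$ with $\chi$ in the variable $u$. All its $u$-derivatives are bounded and continuous in $(u,r)$.

\emph{Sufficiency.} If (\ref{Z}) holds, then (\ref{lim}) gives
\[
\int_0^1[F_\chi(u+\lambda\tau,0)-F_\chi(u-\lambda\tau,0)]\,d\tau=0
\]
for all $u$ and all $\lambda>0$. Differentiating at $\lambda=0$ gives $\partial_uF_\chi(u,0)=0$. So $F(\cdot,0)$ is constant, and by (\ref{lim}) we have $(A_{t_j}G-A_{rt_j}G)(\zeta_j)\to0$ for each $r\in(0,1]$. The sequences were arbitrary, so $\|(A_t-A_{rt})G\|_\infty\to0$. By interpolation this convergence holds in $\B$. Dominated convergence in (\ref{err2}) now gives $\|D_t\|_\infty\to0$.

\emph{Necessity.} If $\|D_t\|_\infty\to0$, evaluate $D_{\lambda t_j}$ at $\Phi_{ut_j}\zeta_j$ and use (\ref{lim}). We obtain, for all $u$ and all $\lambda>0$,
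\[
\int_0^1\!\!\int_0^1r\,[F_\chi(u+\lambda\tau,r)-F_\chi(u+r\lambda\tau,r)]\,d\tau\,dr=0 .
\]
Differentiate $k\ge1$ times at $\lambda=0$. The result says that the bounded function $u\mapsto\int_0^1(r-r^{k+1})F_\chi(u,r)\,dr$ has vanishing $k$-th derivative. It is therefore constant, and
\[
\int_0^1(r-r^{k+1})\,\partial_uF_\chi(u,r)\,dr=0\qquad(k\ge1).
\]
Letting $k\to\infty$ gives $\int_0^1r\,\partial_uF_\chi\,dr=0$. Hence all moments of the continuous function $r\mapsto r\,\partial_uF_\chi(u,r)$ vanish, and $\partial_uF_\chi=0$ for $0\le r\le1$. In particular $F(\cdot,0)$ is constant, so $(A_{t_j}G-A_{-t_j}G)(\zeta_j)\to0$ by (\ref{lim}). Since the sequences were arbitrary, (\ref{Z}) holds.
\end{proof}

\subsection{Some examples}\label{examples}

Part (c) applies to $T(p)+V(x)+W_0(x,p)$ whenever $T''\in\B$, $\nabla V\in\B$, and $W_0$ is a real symbol of order zero:
\begin{equation}
|\partial_x^\alpha\partial_p^\beta W_0(x,p)|\le C_{\alpha\beta}(1+|p|)^{-|\beta|}.\label{S0}
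\end{equation}
It also applies, with $T=0$, to the relativistic Hamiltonian $\sqrt{1+(p-A(x))^2}+V(x)$ when $\nabla A,\nabla V\in\B$.

The ordering matters in this class. Take $n=1$ and
\begin{equation}
H=\tfrac12p^2+\cos x\,\tanh p .\label{ex}
\end{equation}
The Born--Jordan quantization of $e^{ix}g(p)$ maps $e^{ipx}$ to $e^{i(p+1)x}\int_0^1g(p+\tau)\,d\tau$, whereas the Weyl quantization maps it to $e^{i(p+1)x}g(p+\frac12)$. These differ for $g=\tanh$. So $\overline U(t)$ is within $O(t^2)$ of the Born--Jordan evolution of (\ref{ex}), and by part (a) it is not within $o(t)$ of the Weyl evolution.

Condition (\ref{Z}) can fail. For $H=\frac12p^2+\cos(x+p)$, the quantity inside the supremum is
\[
2\,\Big|\sin(x+p)\int_0^1\sin(\tau tp)\,d\tau\Big|,
\]
which equals $4/\pi$ when $tp=\pi$ and $x+p=\pi/2$. By parts (a) and (b), no unitary group is approximated by $\overline U(t)$ to order $o(t)$ in norm.

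Finally, the boundedness of the force cannot simply be dropped. For $H=\frac12(p^2+x^2)$ and $0<t<\pi$, the kernels of $\overline U(t)$ and $U(t)$ have quadratic phases in which the coefficients of $-xx'$ are $1/t+t/6$ and $1/\sin t$. These numbers are unequal, so the two operators move Gaussian wave packets by different linear maps of phase space. The two images of a suitably distant packet are almost orthogonal, and thus $\|\overline U(t)-U(t)\|\ge1$.

\section{The Case of Arbitrary Ordering Rules}\label{sec3}

From now on $T=\frac12p^2$. For $a\in\B(\R^{3n})$ we put $E_a(h)=J_h[e^{-iha}]$, so that $U_\mu=E_{W_\mu}$ when $W\in\B$. By Lemma \ref{reduce},
\begin{equation}
E_a(h)=\big(1-ih\Op(\sigma_h[a])\big)e^{-ih\widehat T}+O(h^2),\label{step}
\end{equation}
uniformly for $a$ in bounded subsets of $\B$. If $a=v(x,x')$ does not depend on $p$, then $E_v(h)$ has the familiar kernel
\[
(2\pi ih)^{-n/2}\exp\Big(\frac{i(x-x')^2}{2h}-ihv(x,x')\Big).
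\]

\subsection{A single time step}

The remark in \cite{mm,dg} that midpoint rules give a poor approximation to the action has the following counterpart for operators.

\begin{proposition}\label{onestep}
Let $H=\frac12p^2+V(x)$ with $V\in\B$ real, and let $v\in\B(\R^{2n})$. Then
\[
\liminf_{h\downarrow0}\,h^{-1}\|E_v(h)-U(h)\|\ge\|v-\overline V\|_\infty .
\]
\end{proposition}

\begin{proof}
Put $d=v-\overline V$. Then $\sigma_h[d]=d(x,x-hp)+O(h)$. By (\ref{step}) and Theorem \ref{crit}(c),
\[
h^{-1}\|E_v(h)-U(h)\|=\|\Op(d(x,x-hp))\|+O(h).
\]
Translate the symbol in $p$ by $y/h$, with $y\in\R^n$ arbitrary. By Lemma \ref{norms}(a), the resulting operators converge strongly to multiplication by $d(x,x-y)$.
\end{proof}

\medskip
This does not yet answer Cohen, because the errors of successive steps might cancel. On each fixed state they do. We must find states, depending on the time step, on which they add up.

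\subsection{Resonant momenta}

We follow a fast particle that moves by a lattice vector during each block of steps. The passage to a fast moving frame is borrowed from the high-velocity method of Enss and Weder \cite{ew}. Step-size resonances are well known in numerical analysis; see \cite{fj} for Schr\"odinger equations. In the mollified impulse method \cite{gss} they are suppressed by averaging the force, and the uniform average plays a similar role here.

Let $\rho$ be a partition $0=s_0<\dots<s_q=1$, and put $\lambda_\ell=s_\ell-s_{\ell-1}$. We denote by $\rho_N$ the partition of $[0,t]$ made of $N$ consecutive copies of $\rho$, each scaled by $t/N$.

\begin{lemma}\label{res}
Let $\Lambda$ be a lattice and let $a\in\B(\R^{3n})$ satisfy $a(x+\gamma,x'+\gamma,p)=a(x,x',p)$ for all $\gamma\in\Lambda$. Let $y\in\Lambda$, and suppose that $a(x,x',p+Ry)\to v(x,x')$ pointwise as $R\to+\infty$. Put
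\[
Q_\rho(x)=\sum_{\ell=1}^q\lambda_\ell\,v(x+s_\ell y,\,x+s_{\ell-1}y).
\]
There are unitary operators $\Gamma_N,\Gamma_N'$, independent of $\rho$ and equal to the identity if $y=0$, such that
\[
\Gamma_N'E_a(\rho_N)\Gamma_N\longrightarrow e^{-it(\widehat T+Q_\rho)}\quad\text{strongly.}
\]
In particular, if $\|E_a(\rho_N)-E_a(\rho'_N)\|\to0$, then $e^{-it(\widehat T+Q_\rho)}=e^{-it(\widehat T+Q_{\rho'})}$.
\end{lemma}

\begin{proof}
Consider the Galilean transformations
\[
\Gamma_P(s)f(x)=e^{i(Px-sP^2/2)}f(x-sP).
\]
A translation of the three variables in the kernel of $E_a(h)$ gives
\begin{gather*}
\Gamma_P(s+h)^{-1}E_a(h)\Gamma_P(s)=E_{a'}(h),\\
a'(x,x',p)=a(x+(s+h)P,\,x'+sP,\,p+P).
\end{gather*}
Take $P=Ny/t$ and apply this identity to every factor of $E_a(\rho_N)$. During each block the frame moves by $y\in\Lambda$, so all the transformed blocks are equal:
\[
\Gamma_P(t)^{-1}E_a(\rho_N)\Gamma_P(0)=Z(t/N)^N,\qquad
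Z(h)=E_{a_{q,h}}(\lambda_qh)\cdots E_{a_{1,h}}(\lambda_1h),
\]
where
\[
a_{\ell,h}(x,x',p)=a(x+s_\ell y,\,x'+s_{\ell-1}y,\,p+y/h).
\]
The functions $a_{\ell,h}$ are bounded in $\B$. As $h\downarrow0$ they converge pointwise, hence locally uniformly, to $v(x+s_\ell y,x'+s_{\ell-1}y)$. Therefore $\sigma_{\lambda_\ell h}[a_{\ell,h}]$ converges pointwise to $v(x+s_\ell y,x+s_{\ell-1}y)$. From (\ref{step}) and Lemma \ref{norms}(a) we get
\[
\|Z(h)\|\le e^{Ch},\qquad Z(h)f=f-ih(\widehat T+Q_\rho)f+o(h)
\]
for every $f$ in the domain of $\widehat T$. Since $Q_\rho$ is bounded, $-i(\widehat T+Q_\rho)$ generates a strongly continuous group and has this same domain. Under exactly these conditions, Chernoff's theorem \cite[Corollary III.5.3]{en} gives $Z(t/N)^N\to e^{-it(\widehat T+Q_\rho)}$ strongly.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Fix $t>0$ and a lattice $\Lambda\subset\R^n$.

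(a) Let $H=\frac12p^2+W(x,p)$, where $W$ is real, is $\Lambda$-periodic in $x$, and satisfies (\ref{S0}). Suppose that for some $y_0\in\Lambda$ the limit $V(x)=\lim_{R\to+\infty}W(x,Ry_0)$ exists and $y_0\cdot\nabla V\not\equiv0$. Then $U_\mu(t/N)^N$ converges in operator norm if and only if $\mu$ is Lebesgue measure. In that case the limit is the Born--Jordan evolution $e^{-it\widehat H}$, and the error is $O(1/N)$.

(b) Let $v\in\B(\R^{2n})$ satisfy $v(x+\gamma,x'+\gamma)=v(x,x')$ for all $\gamma\in\Lambda$, and suppose that $V(x)=v(x,x)$ is real. Then $E_v(\pi)$ converges in operator norm, as $\pi$ runs over the partitions of $[0,t]$ and $|\pi|\to0$, if and only if
\[
v(x,x')=\int_0^1V(\tau x+(1-\tau)x')\,d\tau .
\]
\end{theorem}

Part (a) applies to (\ref{ex}) and to every smooth nonconstant periodic potential. For each of these Hamiltonians, the midpoint rule, the symmetric rule and the two endpoint rules fail to converge in norm at every time $t>0$.

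\medskip
\begin{proof}
In both parts, convergence for the uniform average, with the stated rate, follows from Theorem \ref{crit}(c). We prove the converses.

(a) The limit $V$ is real and periodic, and it lies in $\B$ by the Arzel\`a--Ascoli theorem. By (\ref{S0}), $W(x,p+Ry_0)\to V(x)$ for every $p$. So Lemma \ref{res} applies with $a=W_\mu$, $v=V_\mu$ and $y=jy_0$, for any integer $j\ge1$. For the partition of $[0,1]$ into $q$ equal parts, the effective potential is
\[
Q_q(x)=\frac1q\sum_{\ell=0}^{q-1}\int_0^1V\Big(x+\frac{\ell+\tau}{q}\,y\Big)d\mu(\tau).
\]
As $q\to\infty$, it tends uniformly to $Q_\infty(x)=\int_0^1V(x+\tau y)\,d\tau$.

Suppose that $U_\mu(t/N)^N$ converges in norm. Then so do the subsequences with $Nq$ steps, all to the same limit. By the lemma, $e^{-it(\widehat T+Q_q)}$ does not depend on $q$. Hence, for all $q$,
\[
e^{-it(\widehat T+Q_q)}=e^{-it(\widehat T+Q_\infty)}=:S .
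\]
Both $\widehat T+Q_q$ and $\widehat T+Q_\infty$ commute with $S$ on their common domain. So multiplication by $g=Q_q-Q_\infty$ commutes with $S$.

The function $Q_\infty$ is invariant under all translations parallel to $y$. For $P\in\R y$ we therefore have
\[
e^{-iP\widehat x}Se^{iP\widehat x}=e^{-itP^2/2}e^{-itP\widehat p}S .
\]
Since $g$ commutes with $S$ and with $e^{iP\widehat x}$, it commutes with the translation $e^{-itP\widehat p}$. Thus $g$, and with it $Q_q$, is invariant under all translations parallel to $y$.

Write $V=\sum_kc_ke^{ikx}$, where $k$ runs over the vectors with $k\cdot\Lambda\subset2\pi\mathbb Z$. Since $V$ is real and $y_0\cdot\nabla V\not\equiv0$, there is a $k$ with $c_k\ne0$ and $ky_0=2\pi q$ for some integer $q\ge1$. For this $q$, the $k$-th Fourier coefficient of $Q_q$ is
\[
c_k\int_0^1e^{2\pi ij\tau}d\mu(\tau).
\]
It must vanish, because $Q_q$ is invariant along $y$ and $ky\ne0$. This holds for every $j\ge1$, and by conjugation the integral vanishes for every $j\neq0$. The image of $\mu$ in $\R/\mathbb Z$ is therefore Haar measure. In particular $\mu(\{0,1\})=0$, and $\mu$ is Lebesgue measure.

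(b) Let $U(s)=e^{-is(\widehat T+V)}$. Lemma \ref{res} with $y=0$ shows that $E_v(s/N)^N\to U(s)$ strongly for every $s>0$. So if $E_v(\pi)$ converges in norm at time $t$, its limit is $U(t)$.

We claim that norm convergence then holds at every time $t'\in(0,t)$. Given $\varepsilon>0$, we have
\[
\big\|E_v\big((t-t')/N\big)^NE_v(\pi')-U(t)\big\|\le\varepsilon
\]
for all sufficiently fine partitions $\pi'$ of $[0,t']$ and all large $N$. Let $N\to\infty$. The norm is lower semicontinuous under strong limits and $U(t-t')$ is unitary, so $\|E_v(\pi')-U(t')\|\le\varepsilon$. This proves the claim.

Now fix $y\in\Lambda$. By the lemma, $e^{-it'(\widehat T+Q_\rho)}$ is independent of $\rho$ for every $t'\in(0,t)$. Differentiating at $t'=0$ shows that $Q_\rho$ is independent of $\rho$. Letting $|\rho|\to0$ identifies its value as $\int_0^1V(x+\tau y)\,d\tau$. If instead we keep $s_1=\lambda\in(0,1)$ fixed and refine only $[\lambda,1]$, we find
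\[
\lambda\,v(x+\lambda y,x)+\int_\lambda^1V(x+\tau y)\,d\tau=\int_0^1V(x+\tau y)\,d\tau .
\]
That is, $v(x+\lambda y,x)=\overline V(x+\lambda y,x)$. The vectors $\lambda y$ with $0<\lambda<1$ and $y\in\Lambda$ are dense in $\R^n$, so $v=\overline V$.
\end{proof}

\subsection{Cohen's class and the case of monomials}

A quantization in Cohen's class \cite{cohen66} is specified by a kernel $\theta$ with $\theta(k,0)=\theta(0,y)=1$, through
\[
e^{i(kx-yp)}\longrightarrow\theta(k,y)\,e^{i(k\widehat x-y\widehat p)} .
\]
We assume that $\theta(k,\cdot)\in\B$ for each $k$. The operator assigned to $H$ is $J_0[H_\theta]$, where $H\mapsto H_\theta$ is defined by linearity from
\[
e^{ikx}g(p)\longmapsto\theta(k,x-x')\,e^{ik(x+x')/2}g(p).
\]
The path integral of the rule is built from (\ref{prop}) with $H_\theta$ in place of $H_\mu$. The rules $\mu$ are the special cases $\theta=\int e^{i(\tau-1/2)ky}d\mu(\tau)$.

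\begin{corollary}\label{cohen}
Fix $t>0$. The path integral of the rule $\theta$ converges in operator norm as $|\pi|\to0$, for each of the Hamiltonians $\frac12p^2+\cos(kx)$, $k\in\R^n$, if and only if
\[
\theta(k,y)=\frac{\sin(ky/2)}{ky/2},
\]
that is, if and only if $\theta$ is the Born--Jordan rule.
\end{corollary}

\begin{proof}
For $k\ne0$ and $V=\cos(kx)$, the short-time propagator is $E_v$ with
\[
v(x,x')=\tfrac12\sum_{\pm}\theta(\pm k,x-x')\,e^{\pm ik(x+x')/2}.
\]
This function satisfies the hypotheses of Theorem \ref{main}(b) for any lattice with $k\cdot\Lambda\subset2\pi\mathbb Z$. Convergence is therefore equivalent to
\[
v=\overline V=\frac{\sin(k(x-x')/2)}{k(x-x')/2}\,\cos\frac{k(x+x')}2 .
\]
For fixed $x-x'$, the two exponentials are linearly independent functions of $x+x'$, and the result follows. The case $k=0$ is covered by the normalization of $\theta$.
\end{proof}

\medskip
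For this kernel $H_\theta=\overline H$ for every $H$. When $H=x^mp^\ell$ one has $\overline H=\frac1{m+1}\sum_{k=0}^mx^kp^\ell x'^{\,m-k}$, as computed in \cite{dg}, and the operator $J_0[\overline H]$ is (\ref{bj}). Norm convergence for the pendulum Hamiltonians alone thus fixes the ordering of every monomial.

\section{Discussion}

Cohen's objection is valid for strong convergence, as Lemma \ref{res} with $y=0$ confirms for periodic potentials. It is not valid for convergence in norm. Any other rule in his class replaces the average of the potential along the path of a fast particle by a different quantity, and at resonant momenta the discrepancy survives the limit of infinitely many slices. The conclusion of Kerner and Sutcliffe and of de Gosson therefore follows from a convergence requirement that singles out no average in advance. Theorem \ref{crit} also shows that the accuracy of their propagator is not confined to Hamiltonians quadratic in $p$. This is compatible with Gough's analysis \cite{gough}, which concerns a particular expansion of classical trajectories.

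The results have limits. The admissible class contains neither position-dependent masses nor nonrelativistic magnetic Hamiltonians, and we assume more smoothness than \cite{nt,trap}. The uniqueness statements concern averages of $H$ that do not depend on the time step. Schemes that use the classical flow during each step, such as that of \cite{trap}, can converge in norm to the Weyl evolution. Finally, Corollary \ref{cohen} is a mathematical characterization of a quantization rule, and does not decide which ordering describes a given physical system.

\end{document}
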